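\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Han}{Han}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multiplication in complete Pick spaces]
{Multiplication and Interpolation in the $H^p$ Scale of a Complete Pick Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complete Pick space $\HH$, such as the Dirichlet space or the
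Drury--Arveson space, lies in a scale $\HH^p$ obtained by complex
interpolation between the weak product $\HH\odot\HH$ and its dual. We
determine the members of this scale: for $1\le p<\infty$ they are the
functions $mu^{2/p}$, where $m$ is a multiplier and $u\in\HH$ is the Cayley
transform of a contractive multiplier. We prove that both real and complex
interpolation between $\HH\odot\HH$ and the multiplier algebra produce
$\HH^p$. This extends the theorem of P.~Jones on $H^1$ and $H^\infty$ to all
complete Pick spaces. Bilinear interpolation then gives H\"older's inequality,
and in fact $\HH^p\cdot\HH^q=\HH^r$ when $1/p+1/q=1/r\le1$. We also identify
the multipliers from $\HH^q$ to $\HH^r$ for $r\le q$, and give an explicit
equivalent norm for $p>2$. No constant depends on the space $\HH$. A
counter-example shows that the interpolation theorem can fail without the Pick
property.
\end{abstract}

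\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\HH$ be a Hilbert space of functions, for instance the Dirichlet space of
the disc or the Drury--Arveson space of the ball. If $\HH$ is to play the part
of the Hardy space $H^2$, which spaces play the part of $H^p$? And do their
members multiply and factor as $H^p$ functions do? For the Hardy space these
matters are settled by looking at the modulus of the boundary values. The two
spaces just named are holomorphic Sobolev spaces, and membership in them is
not a matter of size.

There is an established candidate for the scale. The weak product
$\HH^1=\HH\odot\HH$ takes the place of $H^1$. Its dual, the space $\Han$ of
symbols of bounded Hankel forms, takes the place of $BMOA$. One then sets
\[
\HH^p=[\HH^1,\Han]_\theta,\qquad \theta=1-\frac1p .
\]
This scale was proposed for the Dirichlet space by Arcozzi, Rochberg, Sawyer
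and Wick \cite{ARSW2}, after their description of $\Han$ in \cite{ARSW1}.
Aleman, Hartz, McCarthy and Richter \cite{AHMRp} developed it for all complete
Pick spaces. They proved that $\HH^2=\HH$, that $\HH^p$ and $\HH^{p'}$ are
dual to each other, and sharp pointwise estimates. Three basic questions
remain.
\begin{enumerate}
\item Which functions belong to $\HH^p$?
\item Can the endpoint $\Han$ be replaced by the multiplier algebra $\MM$ of
$\HH$, and the complex method by the real method?
\item If $1/p+1/q=1/r$, is $\HH^p\cdot\HH^q$ contained in $\HH^r$, and is it
all of $\HH^r$?
\end{enumerate}
For $\HH=H^2$, question (2) is answered by the interpolation theorem of Jones
\cite{Jones}; see \cite{Pisier} for another proof. As far as we know, all
three questions have been open for both the Dirichlet and the Drury--Arveson
space. The survey \cite[Section 7.3.3]{AR} remarks how little is known about
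the Dirichlet scale.

The closest earlier results concern $p=1$ and $p=2$. Every $f\in\HH$ is a
quotient of two multipliers, given explicitly by the Sarason function of $f$
\cite{AHMRf}. Quotient representations in $\HH^1$ are obtained in
\cite{AHMRw}. By the work of Jury and Martin \cite{JM} and the column-row
theorem of Hartz \cite{Hartz}, every element of $\HH^1$ is a single product of
two elements of $\HH$. The multipliers of $\HH^1$ were identified by Richter
and Wick \cite{RW} for first order Besov spaces, and by Clou\^atre and Hartz
\cite{CH} for complete Pick spaces.

In this article we answer the three questions for every normalized complete
Pick space. The plan comes from the treatment of products in Sobolev spaces by
Behzadan and Holst \cite{BH}. They start from an algebra $A$ that multiplies a
space $Y$, interpolate between the two mirror-image estimates $Y\times A\to Y$
and $A\times Y\to Y$, and reach the remaining exponents by duality. To see
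what is needed in our setting, take $Y=\HH^1$ and $A=\MM$. The method gives
\[
[\HH^1,\MM]_\theta\times[\HH^1,\MM]_{1-\theta}\to\HH^1 .
\]
One cannot take $A=\Han$, since $BMOA$ does not multiply $H^1$. So the plan
works once question (2) is settled, and most of our effort goes there.

The main new tool is a factorization $f=mu$ of an arbitrary $f\in\HH$. Here
$m$ is a contractive multiplier, $\|u\|\le C\|f\|$, and multiplication by $u$
is accretive. Complex powers of $u$ can then be used as powers of outer
functions are used in the disc. We find $u$ by solving a nonlinear equation
involving the Sarason function, and we estimate it with Kato's theorem on
fractional powers \cite{Kato}. The outcome, for $1<p<\infty$, is
\[
\HH^p=\{mu^{2/p}\}=[\HH^1,\MM]_\theta=(\HH^1,\MM)_{\theta,p}
=(\HH^1,\Han)_{\theta,p}
\]
(Theorem~\ref{thm:main}), and $\HH^p\cdot\HH^q=\HH^r$
(Theorem~\ref{thm:holder}). The constants depend only on the exponents. In
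particular, the Drury--Arveson space in infinitely many variables is included.

\medskip
{\bf\em Outline of the Paper.} Section~\ref{sec:def} fixes the notation, and
Section~\ref{sec:key} collects the known results and elementary lemmas that we
need. Section~\ref{sec:counter} contains a counter-example in the Bergman
space. The factorization in $\HH$ is proved in Section~\ref{sec:factor}. The
main theorems are stated and proved in Sections~\ref{sec:jones},
\ref{sec:scale} and~\ref{sec:mult}. The appendix gives an explicit form of the
norm for $p>2$.

\section{Notation and Definitions}\label{sec:def}

We write $A\preceq B$ if $A\le cB$ with a constant $c$ that depends only on
the numerical parameters involved, and never on the space $\HH$. We write
$A\simeq B$ if $A\preceq B\preceq A$. The conjugate exponent of $p$ is $p'$.
The open right half-plane is $\CC_+$, and powers are taken with the principal
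branch.

\begin{definition}
A normalized complete Pick space is a reproducing kernel Hilbert space $\HH$
on a set $X$ whose kernel has the form
\[
k(x,y)=k_y(x)=\frac1{1-\la b(x),b(y)\ra},
\]
where $b=(b_1,b_2,\dots)$ maps $X$ into the open unit ball of $\ell^2$ and
$b(o)=0$ for some $o\in X$.
\end{definition}

See \cite{AM} for background. Except in Section~\ref{sec:counter}, $\HH$ is
such a space and $\|\cdot\|$ is its norm. Identifying points if necessary, we
assume that $b$ is injective. Note that $k_o=1$ and $\|1\|=1$.

\medskip\noindent\textbf{1-Multipliers.}
The multiplier algebra of $\HH$ is $\MM$, and $M_m$ is the operator of
multiplication by $m$. For a finite or countable column $m=(m_j)$, we denote by
$\|m\|_\MM$ the norm of the operator $h\mapsto(m_jh)$ from $\HH$ to
$\bigoplus_j\HH$. It dominates $(\sum_j|m_j(x)|^2)^{1/2}$ at every point.
Norms and inner products of columns of elements of $\HH$ are those of
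$\bigoplus_j\HH$. The identity $(1-\la b(x),b(y)\ra)k(x,y)=1$ gives
\begin{equation}\label{eq:row}
\Big\|\sum_i b_ih_i\Big\|^2\le\sum_i\|h_i\|^2\qquad(h_i\in\HH).
\end{equation}
Hence each $k_y$ is a multiplier, by a geometric series. Thus the linear span
$\KK$ of the kernel functions is contained in $\MM$.

\medskip\noindent\textbf{2-Finite Subsets.}
The letter $F$ always denotes a finite subset of $X$ containing $o$. Let
$\KK_F=\operatorname{span}\{k_y:y\in F\}$. For any function $f$ on $X$, let
$Q_Ff$ be the unique element of $\KK_F$ that agrees with $f$ on $F$, and put
\[
\la f,g\ra_F=\la Q_Ff,Q_Fg\ra,\qquad \|f\|_F=\|Q_Ff\| .
\]
This is the inner product of the restricted space $\HH_F=\HH|_F$, which is
again a normalized complete Pick space. On $\HH$ the map $Q_F$ is the
orthogonal projection onto $\KK_F$, so $\la f,g\ra_F\to\la f,g\ra$ for
$f,g\in\HH$ as $F$ increases. For $h=\sum c_yk_y\in\KK_F$ and any function $f$
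we write
\[
\la f,h\ra=\sum\overline{c_y}f(y)=\la f,h\ra_F .
\]
The norm of a function in $\HH$ or $\MM$, or of a column multiplier, is the
supremum of the corresponding norms of its restrictions to the sets $F$. In
particular, the closed unit balls are closed under pointwise limits of nets.

\medskip\noindent\textbf{3-The Scale.}
The space $\HH^1=\HH\odot\HH$ consists of the functions $f=\sum_jg_jh_j$ with
$\sum_j\|g_j\|\|h_j\|<\infty$, and $\|f\|_1$ is the infimum of these sums. The
inclusions $\MM\subset\HH\subset\HH^1$ are contractive, $\KK$ is dense in
$\HH^1$, and $\|mf\|_1\le\|m\|_\MM\|f\|_1$. The space $\Han$ consists of the
$g\in\HH$ for which
\[
\|g\|_{\Han}=\sup\{|\la f,g\ra|:f\in\HH,\ \|f\|_1\le1\}<\infty .
\]

\begin{definition}
For $1<p<\infty$, let $\HH^p=[\HH^1,\Han]_{1-1/p}$, with norm $\|\cdot\|_p$.
\end{definition}

\begin{definition}
Let $\PP$ be the set of functions $w:X\to\CC_+$ for which the kernel
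$(w(x)+\overline{w(y)})k(x,y)$ is positive semidefinite. Equivalently,
$\|(w-1)/(w+1)\|_\MM\le1$. For $1\le p<\infty$ and $f:X\to\CC$ put
\[
N_p(f)=\inf\big\{\|m\|_\MM\|u\|^{2/p}:\ f=mu^{2/p},\ m\in\MM,\
u\in\PP\cap\HH\big\},
\]
and let $E^p=\{f:N_p(f)<\infty\}$.
\end{definition}

Since $\PP$ is a cone, we may normalize either $m$ or $u$ in such a
representation. It is not yet clear that $E^p$ is a vector space.

\section{Key Properties of Complete Pick Spaces}\label{sec:key}

We use the standard theory of the real and complex methods as presented in
\cite{BL}, including the reiteration theorems \cite[Theorems 4.6.1 and
4.7.2]{BL}. The other results that we quote are as follows.

\begin{theorem}[Bilinear Interpolation]\label{thm:bilinear}
\cite[Theorem 4.4.1]{BL}
Let $(A_0,A_1)$ and $(B_0,B_1)$ be Banach couples and $Y$ a Banach space.
Suppose $T:(A_0\cap A_1)\times(B_0\cap B_1)\to Y$ is bilinear and
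$\|T(f,g)\|_Y\le\|f\|_{A_i}\|g\|_{B_i}$ for $i=0,1$. Then, for $0<\eta<1$, $T$
extends to a contractive bilinear map
$[A_0,A_1]_\eta\times[B_0,B_1]_\eta\to Y$.
\end{theorem}

\begin{theorem}[Real Interpolation by Approximation]\label{thm:approx}
\cite[Theorem 7.1.7]{BL}
Let $(A_0,A_1)$ be a Banach couple, $1<p<\infty$ and $\theta=1-1/p$. Put
$e(\lambda,f)=\inf\{\|f-\varphi\|_{A_0}:\|\varphi\|_{A_1}\le\lambda\}$. Then
\[
\|f\|_{(A_0,A_1)_{\theta,p}}^p\simeq\int_0^\infty\lambda^{p-2}e(\lambda,f)\,
d\lambda .
\]
\end{theorem}

\begin{theorem}[Properties of the Scale]\label{thm:scale}\cite{AHMRp}
The following hold with equality of norms.
\begin{enumerate}[(i)]
\item $\HH^2=\HH$.
\item If $1<p<2$, then $\HH^p=[\HH^1,\HH]_{2/p'}$.
\item If $2<p<\infty$, then $\HH^p$ is the space of $f\in\HH$ for which
$\sup\{|\la f,h\ra|:h\in\HH,\ \|h\|_{p'}\le1\}$ is finite.
\end{enumerate}
\end{theorem}
(Items (ii) and (iii) follow from (i) by reiteration and duality for the
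complex method.)

\begin{theorem}[Column-Row Property]\label{thm:hartz}\cite{Hartz}
If $a=(a_j)$ is a column multiplier, then
$\|\sum_ja_jh_j\|^2\le\|a\|_\MM^2\sum_j\|h_j\|^2$ for all $h_j\in\HH$.
\end{theorem}

\begin{theorem}[Multipliers of the Weak Product]\label{thm:ch}\cite{CH,Hartz}
The multiplier algebra of $\HH^1$ is $\MM$, with the same norm.
\end{theorem}

\begin{theorem}[Fractional Powers]\label{thm:kato}\cite[Theorem 1.1]{Kato}
Let $A$ be an operator on a finite dimensional Hilbert space with
$\re\la Ah,h\ra\ge0$ for all $h$, and let $0\le\beta<1/2$. Then
\[
\|A^{*\beta}h\|\le\tan\frac{\pi(1+2\beta)}4\,\|A^\beta h\|,\qquad
\re\la A^\beta h,A^{*\beta}h\ra\ge\cos(\pi\beta)\|A^\beta h\|\|A^{*\beta}h\| .
\]
\end{theorem}

We now record some consequences for the class $\PP$.

\begin{lemma}[Functional Calculus]\label{lem:calc}
Let $u,v\in\PP$.
\begin{enumerate}[(i)]
\item If the $\phi_j$ are holomorphic on $\CC_+$, then
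$\|(\phi_j(u))_j\|_\MM^2\le\sup_{\CC_+}\sum_j|\phi_j|^2$. In particular
$\|u^{it}\|_\MM\le e^{\pi|t|/2}$ for real $t$, and $u^s\in\PP$ for
$-1\le s\le1$.
\item If $a,c,s>0$ and $\|v^au^{-c}\|_\MM\le1$, then
$\|v^{as}u^{-cs}\|_\MM\preceq1$.
\end{enumerate}
\end{lemma}
\begin{proof}{\bf (Lemma~\ref{lem:calc})}
Write $\phi_j(u)=\Phi_j(\psi)$ with $\psi=(u-1)/(u+1)$ and $\Phi_j$
holomorphic in the unit disc. For $r<1$ the column $(\Phi_j(r\psi))$ satisfies
the bound in (i), because the contraction $M_\psi$ has a unitary dilation.
Since $|\psi|<1$ on $X$, we may let $r\to1$ pointwise. The last assertions of
(i) follow by taking $\zeta^{it}$ and $(\zeta^s-1)/(\zeta^s+1)$ as the
function $\phi(\zeta)$.

For (ii), let $N=\lceil s\rceil$ and $G(z)=e^{z^2}v^{az}u^{-cz}$. By (i) and
the hypothesis, $\|G(z)\|_\MM\preceq1$ on the lines $\re z=0$ and $\re z=N$.
For each $F$, the function $G(z)|_F$ is bounded and holomorphic on the strip
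between these lines, with values in the finite dimensional multiplier algebra
of $\HH_F$. Apply the three lines theorem and take the supremum over $F$.
\end{proof}

\begin{lemma}[Sums of Squares]\label{lem:squares}
Let $a=(a_j)$ be a column multiplier. For each $j$ let $m_j$ be a column
multiplier of a fixed finite length $n$, with $\|m_j\|_\MM\le1$. Then
$\sum_jm_ja_j^2$ converges absolutely at each point, and
$\|\sum_jm_ja_j^2\|_\MM\le\|a\|_\MM^2$.
\end{lemma}
\begin{proof}{\bf (Lemma~\ref{lem:squares})}
Convergence follows from $\sum_j|a_j(x)|^2\le\|a\|_\MM^2$. For a finite sum
and $h\in\HH$, Theorem~\ref{thm:hartz} applied in each of the $n$ coordinates
gives
\[
\Big\|\sum_ja_j(m_ja_jh)\Big\|^2\le\|a\|_\MM^2\sum_j\|m_ja_jh\|^2
\le\|a\|_\MM^4\|h\|^2 .
\]
The general case follows by a pointwise limit.
\end{proof}

\begin{lemma}[Opposite Powers]\label{lem:kato}
Let $w\in\PP$ and $|\beta|<1/2$. For every $F$ and all functions $f,g$ on $X$,
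\begin{equation}\label{eq:kato}
|\la w^\beta f,w^{-\beta}g\ra_F|\preceq\|f\|_F\|g\|_F,\qquad
\|f\|_F^2\preceq\re\la w^\beta f,w^{-\beta}f\ra_F .
\end{equation}
The constants depend only on $\beta$. The subscript $F$ may be dropped when
all the functions that appear as arguments belong to $\HH$.
\end{lemma}
\begin{proof}{\bf (Lemma~\ref{lem:kato})}
Since $1/w\in\PP$, we may assume $\beta\ge0$. Let $A$ be multiplication by $w$
on $\HH_F$. The definition of $\PP$ says that $A+A^*\ge0$. Also $A$ is
diagonalizable with eigenvalues in $\CC_+$, and $A^\beta$ is multiplication by
$w^\beta$. With $f_0=A^{-\beta}f$ and $g_0=A^{-\beta}g$ we have
\[
\la w^\beta f,w^{-\beta}g\ra_F=\la A^\beta f_0,A^{*\beta}g_0\ra_F .
\]
Theorem~\ref{thm:kato}, applied to $A$ and to $A^*$, gives
$\|A^{*\beta}g_0\|_F\simeq\|g\|_F$ and hence both inequalities. For the last
assertion let $F$ increase.
\end{proof}

\begin{lemma}[Pointwise Limits]\label{lem:fatou}
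The set $\{f:N_p(f)\le1\}$ is closed under pointwise limits of nets.
\end{lemma}
\begin{proof}{\bf (Lemma~\ref{lem:fatou})}
Let $f_i\to f$ pointwise with $N_p(f_i)\le1$, and fix $\epsilon>0$. Write
$f_i=m_iu_i^{2/p}$ with $\|m_i\|_\MM\le1+\epsilon$ and $\|u_i\|=1$. By
Tychonoff's theorem, along a subnet $m_i\to m$ and $u_i\to u$ pointwise. Then
$f=mu^{2/p}$, $\|m\|_\MM\le1+\epsilon$, $\|u\|\le1$, and
$(u(x)+\overline{u(y)})k(x,y)$ is positive semidefinite. If $\re u>0$
everywhere, then $u\in\PP$. Otherwise a diagonal entry of this kernel
vanishes, and so does the whole row containing it. Since $k$ has no zeros, $u$
is then a constant of modulus at most $1$, and we use the representation
$f=f\cdot1^{2/p}$. In both cases $N_p(f)\le1+\epsilon$.
\end{proof}

\section{A Counter-Example for Interpolation Without the Pick Property}
\label{sec:counter}

Item (i) of Theorem~\ref{thm:scale} is an instance of a general fact about a
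space and its dual. One may hope that the identity
$[\HH\odot\HH,\MM]_{1/2}=\HH$ is equally formal. The following elementary
example shows that it is not. As in \cite[Section 4]{BH}, the obstruction is
found by testing on a sum of $N$ lacunary blocks.

\begin{proposition}\label{prop:bergman}
Let $A^2$ be the Bergman space of the disc, whose multiplier algebra is
$H^\infty$. Then $A^2$ is not contained in $[A^2\odot A^2,H^\infty]_{1/2}$.
\end{proposition}
\begin{proof}{\bf (Proposition~\ref{prop:bergman})}
Let $f=\sum\hat f(n)z^n$. The mean of $|f|$ on the circle of radius $r$ is at
least $|\hat f(n)|r^n$. Take $n=2^j$, integrate over
$2^{-j-1}<1-r<2^{-j}$, and sum over $j\ge1$. This gives
\[
\sum_j2^{-j}|\hat f(2^j)|\preceq\|f\|_{A^1}\le\|f\|_{A^2\odot A^2}.
\]
Also $\sum_j|\hat f(2^j)|^2\le\|f\|_{H^\infty}^2$. By complex interpolation,
\[
\Big(\sum_j|2^{-j/2}\hat f(2^j)|^{4/3}\Big)^{3/4}
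\preceq\|f\|_{[A^2\odot A^2,H^\infty]_{1/2}} .
\]
For $f_N=\sum_{j=1}^N2^{j/2}z^{2^j}$ the left side is $N^{3/4}$, while
$\|f_N\|_{A^2}\le N^{1/2}$. The claim follows from the closed graph theorem.
\end{proof}

\section{The Factorization $f=mu$, $f\in\HH$, $u\in\PP\cap\HH$}
\label{sec:factor}

The \emph{Sarason function} of a column $g=(g_1,\dots,g_n)$ of elements of
$\HH$ is
\[
V_g(x)=2\la g,k_xg\ra-\|g\|^2 .
\]
Aleman, Hartz, McCarthy and Richter \cite{AHMRf} proved that $g/(1+V_g)$ is a
multiplier, and Step 1 below is their argument. We need the scale invariant
statement that $g/\sqrt{V_g}$ is a multiplier. Step 2 obtains it by the square
function technique of the operator-valued $H^\infty$ calculus \cite{KW}.

\begin{lemma}\label{lem:sqrt}
\leavevmode
\begin{enumerate}[(i)]
\item Let $g_1,\dots,g_n\in\KK$, $c>0$ and $w=c+V_g$. Then $w\in\PP$,
$\re w\ge c$, every real power of $w$ is a multiplier, and
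$\|gw^{-1/2}\|_\MM\le2$.
\item If $f\in\HH$ and $f\ne0$, then $V_f\in\PP$ and
$\|fV_f^{-1/2}\|_\MM\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}{\bf (Lemma~\ref{lem:sqrt})}

\smallskip\noindent\textbf{Step 1: A resolvent estimate.}
Let $g$ be as in (i). The $g_i$ are multipliers, and kernel functions are
eigenvectors of $M_{g_i}^*$. Hence
\begin{equation}\label{eq:sarason}
V_g=2\sum_iM_{g_i}^*g_i-\|g\|^2\in\KK\subset\MM .
\end{equation}
Put $L(x,y)=\la k_yg,k_xg\ra$ and
$W(x,y)=\frac12(V_g(x)+\overline{V_g(y)})$. Then
\[
\la(k_y-1)g,(k_x-1)g\ra=L(x,y)-W(x,y).
\]
Since $k_y-1=\sum_i\overline{b_i(y)}b_ik_y$, inequality \eqref{eq:row} gives,
for finitely many scalars $c_y$,
\[
\Big\|\sum_yc_y(k_y-1)g\Big\|^2
\le\sum_i\Big\|\sum_yc_y\overline{b_i(y)}k_yg\Big\|^2
=\sum_{x,y}c_y\overline{c_x}\la b(x),b(y)\ra L(x,y).
\]
Thus $W-L/k$ is positive semidefinite. By the Schur product theorem so is
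$Wk-L$. This says that
\[
\|gh\|^2\le\re\la V_gh,h\ra
\]
for $h\in\KK$, and by density for $h\in\HH$. It also shows that $Wk$ is
positive semidefinite. Therefore $\re w\ge c$, and both $w$ and $w-c/2$ belong
to $\PP$. By Lemma~\ref{lem:calc}(i), applied to $w-c/2$, all negative powers
of $w$ are multipliers. Since $w\in\MM$, so are all real powers.

For $t>0$ we have $\|(t+w)h\|^2\ge4t\re\la wh,h\ra\ge4t\|gh\|^2$. As
$1/(t+w)\in\MM$, it follows that
\begin{equation}\label{eq:resolvent}
\Big\|\frac{2\sqrt t\,g}{t+w}\Big\|_\MM\le1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: The square root.}
Fix $\delta>0$. For $j\in\mathbb Z$ let $t_j=e^{j\delta}$ and
$\phi_j(\zeta)=(\delta t_j\zeta)^{1/2}/(t_j+\zeta)$. Comparing with the
integral of $1/(2\cosh s)$, we get, for $\zeta\in\CC_+$,
\[
\sum_j|\phi_j(\zeta)|^2\le\delta\sum_j\frac{t_j|\zeta|}{t_j^2+|\zeta|^2}
\le\frac\pi2+\delta .
\]
By \eqref{eq:resolvent} and Lemmas~\ref{lem:calc}(i) and~\ref{lem:squares},
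\[
\Big\|\sum_j\frac{2\sqrt{t_j}\,g}{t_j+w}\,\phi_j(w)^2\Big\|_\MM
\le\frac\pi2+\delta .
\]
As $\delta\to0$, these Riemann sums converge pointwise to
\[
2g\int_0^\infty\frac{w\sqrt t}{(t+w)^3}\,dt=\frac\pi4\,gw^{-1/2}.
\]
This proves (i).

\smallskip\noindent\textbf{Step 3: Proof of (ii).}
Choose $f_l\in\KK$ with $f_l\to f$ in $\HH$. Then $1/l+V_{f_l}\to V_f$
pointwise. Since $V_f(o)=\|f\|^2>0$, the argument of Lemma~\ref{lem:fatou}
shows that $V_f\in\PP$. The bound in (i) passes to the pointwise limit.
\end{proof}

\begin{remark}\label{rem:llogl}
Lemma~\ref{lem:sqrt} does not yet give the factorization we want, because
$V_f^{1/2}$ need not belong to $\HH$. In $H^2$, the real part of $V_f$ is the
Poisson integral of $|f|^2$, so $V_f\in H^1$ only if $|f|^2\in L\log L$. To
move away from this endpoint, we use the Sarason function of $fw^\gamma$,
where $w$ is itself the unknown.
\end{remark}

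In the Hardy space, Step 2 of the next proof amounts to the classical proof of
the M.~Riesz theorem by powers of a function with positive real part.

\begin{proposition}\label{prop:fixed}
Let $0<\alpha<1/2$ and $1<p<\infty$. Let $f=(f_1,\dots,f_n)$ be any column of
functions on $X$, and fix $F$. There exist $w\in\PP$ with $\re w\ge1$ and a
column multiplier $m$ such that $u=w^{1/2+\alpha}$ belongs to $\PP\cap\HH$ and
\begin{equation}\label{eq:fixed}
f=mu^{2/p}\ \text{ on }F,\qquad\|m\|_\MM\le2,\qquad
\|u\|^2\preceq1+\|mu\|_F^2 .
\end{equation}
The constant depends only on $\alpha$.
\end{proposition}
\begin{proof}{\bf (Proposition~\ref{prop:fixed})}

\smallskip\noindent\textbf{Step 1: Construction.}
Let $\gamma=\frac12-\frac{1+2\alpha}p<\frac12$. On the finite dimensional
space $\KK_F^n$ consider the continuous map
\[
T(g)=Q_F\big(f\,(1+V_g)^\gamma\big),
\]
where $Q_F$ acts on each coordinate. For $x\in F$ we have
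$1\le|1+V_g(x)|\le C_F(1+\|g\|)^2$. Hence
\[
\|T(g)\|\le C'(1+\|g\|)^{\max\{2\gamma,0\}},
\]
with $C'$ independent of $g$. Since $2\gamma<1$, $T$ maps a sufficiently large
closed ball into itself. By Brouwer's theorem it has a fixed point $g$. Put
\[
w=1+V_g,\qquad m=gw^{-1/2},\qquad u=w^{1/2+\alpha}.
\]
By Lemmas~\ref{lem:sqrt}(i) and~\ref{lem:calc}(i), $\|m\|_\MM\le2$ and
$u\in\PP\cap\MM$. On $F$ we have $g=fw^\gamma$, and therefore
$mu^{2/p}=gw^{-\gamma}=f$.

\smallskip\noindent\textbf{Step 2: The norm of $u$.}
We estimate $\la w^{2\alpha},w\ra$ from both sides. With
$\beta=\frac12-\alpha$ we have $w=w^\beta u$ and $w^{2\alpha}=w^{-\beta}u$.
Since $0<\beta<\frac12$, Lemma~\ref{lem:kato} gives
\[
\|u\|^2\preceq\re\la w^{2\alpha},w\ra .
\]
On the other hand, \eqref{eq:sarason} and $w(o)=1+\|g\|^2$ give
\[
\la w^{2\alpha},w\ra=2\la w^{2\alpha}g,g\ra+(1-\|g\|^2)(1+\|g\|^2)^{2\alpha}.
\]
The last term is at most $2$. Since $g\in\KK_F^n$ and $mu=w^\alpha g$,
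\[
|\la w^{2\alpha}g,g\ra|=|\la w^{2\alpha}g,g\ra_F|
=|\la w^\alpha mu,w^{-\alpha}mu\ra_F|\preceq\|mu\|_F^2 .
\]
Here we applied Lemma~\ref{lem:kato} in each coordinate, which is allowed
because $\alpha<\frac12$. This proves \eqref{eq:fixed}.
\end{proof}

\begin{theorem}[Factorization in $\HH$]\label{thm:factor}
Let $0<\alpha<1/2$, and let $(f_j)$ be a finite or countable family in $\HH$
with $\sum_j\|f_j\|^2\le1$. There exists $w\in\PP$ such that
$u=w^{1/2+\alpha}\in\PP\cap\HH$ and
\[
\|u\|\preceq1,\qquad\|(f_j/u)_j\|_\MM\le1 .
\]
In particular, $E^2=\HH$ and $N_2(f)\simeq\|f\|$.
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:factor})}
Apply Proposition~\ref{prop:fixed} with $p=2$ to $(f_1,\dots,f_n)$ and $F$,
and call the resulting functions $w_{F,n}$, $u_{F,n}$, $m_{F,n}$. Since
$\|m_{F,n}u_{F,n}\|_F^2=\sum_{j\le n}\|f_j\|_F^2\le1$, we have
$\|u_{F,n}\|\preceq1$. Thus the net $(w_{F,n})$ is bounded at each point, and
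a subnet converges pointwise to a function $w$. We have $\re w\ge1$, so
$w\in\PP$, and $u=w^{1/2+\alpha}$ satisfies $\|u\|\preceq1$.

Once $x\in F$ and $n\ge j$, the $j$th entry of $m_{F,n}(x)$ is
$f_j(x)/u_{F,n}(x)$. These entries converge to $f_j(x)/u(x)$, so
$\|(f_j/u)_j\|_\MM\le2$. Multiplying $w$ by a constant reduces the bound to
$1$. Taking $\alpha=1/4$ and a single function gives $N_2(f)\preceq\|f\|$. The
inequality $\|f\|\le N_2(f)$ is obvious.
\end{proof}

\begin{corollary}[Factorization in $\HH^1$]\label{cor:h1}
Let $\sum_j\|f_j\|_1\le1$. There exists $u\in\PP\cap\HH$ with $\|u\|\preceq1$
such that, for every bounded sequence $(\varphi_j)$ in $\MM$,
\[
\Big\|\sum_j\varphi_jf_ju^{-2}\Big\|_\MM\le\sup_j\|\varphi_j\|_\MM .
\]
In particular, $E^1=\HH^1$ and $N_1(f)\simeq\|f\|_1$.
\end{corollary}
\begin{proof}{\bf (Corollary~\ref{cor:h1})}
If $\|g\|=\|h\|$, then $gh=(\frac{g+h}2)^2+(i\frac{g-h}2)^2$, and the squared
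norms of the two functions in parentheses add up to $\|g\|\|h\|$. Hence
$f_j=\sum_lh_{jl}^2$ with $\sum_{j,l}\|h_{jl}\|^2\le2$. By
Theorem~\ref{thm:factor} with $\alpha=1/4$, we can write $h_{jl}=a_{jl}u$ with
$\|u\|\preceq1$ and $\|(a_{jl})\|_\MM\le1$. Apply Lemma~\ref{lem:squares} to
$\sum_{j,l}\varphi_ja_{jl}^2$. For a single function this gives
$N_1(f)\preceq\|f\|_1$, and $mu^2=(mu)u$ gives the reverse inequality.
\end{proof}

\section{Interpolation Between $\HH^1$ and $\MM$}\label{sec:jones}

We begin with the complex method. Here the constants do not even depend on
$p$.

\begin{theorem}[Complex interpolation with the multiplier algebra]
\label{thm:complex}
Let $1<p<\infty$ and $\theta=1-1/p$. Then $[\HH^1,\MM]_\theta=E^p$, and the
interpolation norm is equivalent to $N_p$ with absolute constants.
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:complex})}
Denote the interpolation norm by $\|\cdot\|_{[\theta]}$.

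\smallskip\noindent\textbf{Step 1: $E^p\subset[\HH^1,\MM]_\theta$.}
Let $f=mu^{2/p}$ with $u\in\PP$, $\|u\|=1$ and $\|m\|_\MM\le1$. For $\eta>0$
put
\[
\chi_\eta(\zeta)=\frac{\zeta^3}{(\eta+\zeta)^3(1+\eta\zeta)^3}.
\]
Then $|\chi_\eta|\le1$ on $\CC_+$, and $\chi_\eta\to1$ pointwise as
$\eta\to0$. So $\|\chi_\eta(u)u\|\le\|u\|$ and $\chi_\eta(u)u\to u$ weakly. It
follows that $\chi_\eta(u)u\to u$ in norm.

Let $\chi$ be either $\chi_\eta$ or $\chi_\eta-\chi_{\eta'}$, and set
\[
G(z)=e^{z^2-\theta^2}m\,\chi(u)u^{2-2z}.
\]
The function $\chi$ vanishes to third order at $0$ and at $\infty$. Hence
$z\mapsto\chi(\zeta)\zeta^{2-2z}$ is holomorphic near the strip
$0\le\re z\le1$, with values in $H^\infty(\CC_+)$, and its norm on the strip
is $O(e^{\pi|\operatorname{Im}z|})$. By Lemma~\ref{lem:calc}(i), $G$ is an
$\MM$-valued function admissible for the complex method, and
\[
\|G(it)\|_1\preceq\|\chi(u)u\|\,\|u\|,\qquad\|G(1+it)\|_\MM\preceq1 .
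\]
As $G(\theta)=\chi(u)f$, we obtain
$\|\chi(u)f\|_{[\theta]}\preceq\|\chi(u)u\|^{1-\theta}$. Therefore
$\chi_\eta(u)f$ is a Cauchy family in $[\HH^1,\MM]_\theta$ as $\eta\to0$, with
norms $\preceq1$. Its pointwise limit is $f$, so $\|f\|_{[\theta]}\preceq1$.

\smallskip\noindent\textbf{Step 2: $[\HH^1,\MM]_\theta\subset E^p$.}
Let $f=G(\theta)$, where $G$ is admissible, $\|G(it)\|_1\le1$ and
$\|G(1+it)\|_\MM\le1$. Let $\mu_0$ and $\mu_1$ be the parts of the harmonic
measure of the strip at $\theta$ carried by the two boundary lines. The
function $t\mapsto G(it)$ lies in the Bochner space $L^1(\mu_0;\HH^1)$.
Writing it as a rapidly convergent series of simple functions, we get
\[
G(it)=\sum_jc_j(t)f_j,\qquad\|c_j\|_{L^1(\mu_0)}\le1,\qquad
\sum_j\|f_j\|_1\le2 .
\]
Choose $u$ by Corollary~\ref{cor:h1} for the sequence $(f_j/2)$. For each
$x\in X$, apply the Poisson formula to the bounded holomorphic function
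$e^{z^2-\theta^2}G(z)(x)u(x)^{2z-2}$. This gives the pointwise identity
\[
fu^{-2/p}=\sum_j\varphi_jf_ju^{-2}
+\int e^{(1+it)^2-\theta^2}u^{2it}G(1+it)\,d\mu_1(t),
\]
where $\varphi_j=\int e^{-t^2-\theta^2}u^{2it}c_j(t)\,d\mu_0(t)$. We have
$e^{-t^2}\|u^{2it}\|_\MM\le e^{\pi^2/4}$. Restricting to finite sets, we see
that each $\varphi_j$ and the integral over $\mu_1$ have multiplier norm
$\preceq1$. By the choice of $u$, $\|fu^{-2/p}\|_\MM\preceq1$. Since
$\|u\|\preceq1$, we conclude that $N_p(f)\preceq1$.
\end{proof}

For the real method we cut $f$ along the level sets of $u$ by means of bounded
holomorphic functions of $u$. In the disc, analytic cut-offs of this kind are
familiar from the work of Jones \cite{Jones} and Bourgain \cite{Bourgain}.

\begin{theorem}[Real interpolation with the multiplier algebra]
\label{thm:real}
Let $1<p<\infty$ and $\theta=1-1/p$. Then $(\HH^1,\MM)_{\theta,p}=E^p$, and
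the interpolation norm is equivalent to $N_p$.
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:real})}
The function $e(\lambda,f)$ of Theorem~\ref{thm:approx} is nonincreasing in
$\lambda$. So, for any fixed $c>0$,
\begin{equation}\label{eq:discrete}
\|f\|_{(\HH^1,\MM)_{\theta,p}}^p\simeq\sum_{j\in\mathbb Z}2^{2j/p'}
e(c\,2^{2j/p},f).
\end{equation}
Let $\tau=\min\{1/p,1/p'\}$, and define on $\CC_+$
\[
B(\zeta)=\frac{\zeta^2(3+\zeta)}{(1+\zeta)^3},\qquad
S(\zeta)=\frac{1+3\zeta}{(1+\zeta)^3},\qquad
\sigma(\zeta)=\frac{\zeta^\tau}{(1+\zeta)^{2\tau}} .
\]
Then $B+S=1$. For $s\in\{2/p,2/p'\}$ and $\zeta\in\CC_+$ we have
\begin{equation}\label{eq:cutoffs}
|\zeta^sS(\zeta)|\preceq1,\qquad
|\zeta^{-s}B(\zeta)|\preceq|\sigma(\zeta)|^2,\qquad
\sum_j|\sigma(2^{-j}\zeta)|^2\preceq1 .
\end{equation}
Given $u\in\PP$, we write $u_j=2^{-j}u$. Lemma~\ref{lem:calc}(i) turns
\eqref{eq:cutoffs} into multiplier bounds.

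\smallskip\noindent\textbf{Step 1: $E^p\subset(\HH^1,\MM)_{\theta,p}$.}
Let $f=mu^{2/p}$ with $\|m\|_\MM\le1$ and $\|u\|=1$. Then $f$ is the sum of
\[
fS(u_j)=2^{2j/p}m\,u_j^{2/p}S(u_j)\quad\text{and}\quad
fB(u_j)=2^{-2j/p'}m\,\frac{u_j^{-2/p'}B(u_j)}{\sigma(u_j)^2}\,
(\sigma(u_j)u)^2 .
\]
The first function has multiplier norm at most $c\,2^{2j/p}$, with $c=c(p)$.
The second has $\HH^1$ norm $\preceq2^{-2j/p'}\|\sigma(u_j)u\|^2$. Thus the
sum in \eqref{eq:discrete} is $\preceq\sum_j\|\sigma(u_j)u\|^2\preceq1$.

\smallskip\noindent\textbf{Step 2: $(\HH^1,\MM)_{\theta,p}\subset E^p$.}
Let $f$ have interpolation norm at most $1$. By \eqref{eq:discrete} there are
$\varphi_j$ with $\|\varphi_j\|_\MM\le2^{2j/p}$ and
$\sum_j2^{2j/p'}\|f-\varphi_j\|_1\preceq1$. Put
$f_j=\varphi_{j+1}-\varphi_j$. Then $f=\sum_jf_j$ pointwise, and
\[
\|2^{-2j/p}f_j\|_\MM\preceq1,\qquad\sum_j\|2^{2j/p'}f_j\|_1\preceq1 .
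\]
Choose $u$ by Corollary~\ref{cor:h1} for a fixed multiple of the sequence
$(2^{2j/p'}f_j)$. We have
\[
fu^{-2/p}=\sum_j(2^{-2j/p}f_j)\,u_j^{-2/p}B(u_j)
+\sum_ju_j^{2/p'}S(u_j)\,(2^{2j/p'}f_j)u^{-2}.
\]
The first sum has multiplier norm $\preceq1$ by \eqref{eq:cutoffs} and
Lemma~\ref{lem:squares}, with $a_j=\sigma(u_j)$. The second has multiplier
norm $\preceq1$ by \eqref{eq:cutoffs} and the choice of $u$. Hence
$N_p(f)\preceq1$.
\end{proof}

\section{The Identity $\HH^p=E^p$, $1\le p<\infty$}\label{sec:scale}

For $p\le2$ the identity will follow from the previous section by reiteration.
To reach $p>2$ we need a duality theorem for the spaces $E^p$. In the Hardy
space it corresponds to the boundedness of the Riesz projection on $L^p$. Our
argument does not use any inclusion between $\MM$ and $\Han$.

\begin{theorem}[Duality]\label{thm:dual}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item Let $f\in E^p$ and $h\in E^{p'}$. If $h\in\KK$, or if $f,h\in\HH$, then
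$|\la f,h\ra|\preceq N_p(f)N_{p'}(h)$.
\item If $f:X\to\CC$ satisfies $|\la f,h\ra|\le N_{p'}(h)$ for all $h\in\KK$,
then $N_p(f)\preceq1$.
\end{enumerate}
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:dual})}
Since $|2/p-1|<1$, we can fix $\alpha\in(0,1/2)$ so small that
\[
\beta=\Big(\frac12+\alpha\Big)\Big(\frac2p-1\Big)
\]
satisfies $|\beta|<1/2$. If $w\in\PP$ and $u=w^{1/2+\alpha}$, then
\begin{equation}\label{eq:powers}
u^{2/p}=w^\beta u,\qquad u^{2/p'}=w^{-\beta}u .
\end{equation}

\smallskip\noindent\textbf{Step 1: Proof of (i).}
By homogeneity, it is enough to consider $f=m_1u_1^{2/p}$ and
$h=m_2u_2^{2/p'}$ with $u_i\in\PP$, $\|u_i\|=1$ and $\|m_i\|_\MM\le1$.
Theorem~\ref{thm:factor} gives $u=w^{1/2+\alpha}$ with $\|u\|\preceq1$ and
$\|u_i/u\|_\MM\le1$. By Lemma~\ref{lem:calc}(ii), $f=n_1u^{2/p}$ and
$h=n_2u^{2/p'}$ with $\|n_i\|_\MM\preceq1$. By \eqref{eq:powers} and
\eqref{eq:kato},
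\[
|\la f,h\ra_F|=|\la w^\beta n_1u,w^{-\beta}n_2u\ra_F|
\preceq\|n_1u\|\|n_2u\|\preceq1 .
\]
Now let $F$ increase.

\smallskip\noindent\textbf{Step 2.} We prove the following claim.

\smallskip\noindent\textbf{Claim:} If $h\in\KK$ and $|\la g,h\ra|\le N_p(g)$
for all $g\in E^p$, then $N_{p'}(h)\preceq1$.

\smallskip
Take any $F$ with $h\in\KK_F$. Apply Proposition~\ref{prop:fixed} to $h$ with
the exponent $p'$, so that $h=mu^{2/p'}$ on $F$. Let $g=mu^{2/p}$. By
\eqref{eq:powers} and \eqref{eq:kato},
\[
\|mu\|_F^2\preceq\re\la g,h\ra_F=\re\la g,h\ra\le N_p(g)\le2\|u\|^{2/p}.
\]
So \eqref{eq:fixed} gives $\|u\|^2\preceq1+\|u\|^{2/p}$. Since $p>1$, it
follows that $\|u\|\preceq1$. Thus $h$ agrees on $F$ with a function for which
$N_{p'}\preceq1$, uniformly in $F$. The claim follows from
Lemma~\ref{lem:fatou}.

\smallskip\noindent\textbf{Step 3: Proof of (ii).}
Let $\mathcal B$ be the unit ball of $[\HH^1,\MM]_{1-1/p}$. By the hypothesis,
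the claim and Theorem~\ref{thm:complex}, there is $C=C(p)$ such that
\[
|\la f,h\ra|\le N_{p'}(h)\le C\sup_{g\in\mathcal B}|\la g,h\ra|
\qquad(h\in\KK).
\]
Every continuous linear functional on $\CC^X$, with the topology of pointwise
convergence, has the form $\la\cdot,h\ra$ with $h\in\KK$. The set $\mathcal B$
is convex and balanced. By the Hahn--Banach theorem, $f$ lies in the pointwise
closure of $C\mathcal B$. Theorem~\ref{thm:complex} and Lemma~\ref{lem:fatou}
now give $N_p(f)\preceq1$.
\end{proof}

\begin{theorem}[Description of the scale]\label{thm:main}
Let $\HH$ be a normalized complete Pick space and $1\le p<\infty$. A function
$f$ belongs to $\HH^p$ if and only if
\[
f=mu^{2/p}\quad\text{for some }m\in\MM\text{ and }u\in\PP\cap\HH,
\]
and $\|f\|_p\simeq N_p(f)$. If $p>1$ and $\theta=1-1/p$, then moreover
\[
\HH^p=[\HH^1,\MM]_\theta=(\HH^1,\MM)_{\theta,p}=(\HH^1,\Han)_{\theta,p}.
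\]
All these norms are equivalent, with constants that depend only on $p$.
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:main})}
We first show that $\HH^p=E^p$, in three cases.
\begin{itemize}
\item \textbf{Case 1, $p=1$ or $p=2$:} Use Corollary~\ref{cor:h1},
Theorem~\ref{thm:factor} and Theorem~\ref{thm:scale}(i).
\item \textbf{Case 2, $1<p<2$:} By Theorems~\ref{thm:factor}
and~\ref{thm:complex}, $\HH=[\HH^1,\MM]_{1/2}$. By
Theorem~\ref{thm:scale}(ii) and reiteration,
\[
\HH^p=\big[\HH^1,[\HH^1,\MM]_{1/2}\big]_{2\theta}=[\HH^1,\MM]_\theta=E^p .
\]
The density assumptions of the reiteration theorem hold, since $\MM$ is dense
in $\HH^1$ and in $\HH$.
\item \textbf{Case 3, $2<p<\infty$:} By Case 2,
$\|\cdot\|_{p'}\simeq N_{p'}$. If $f\in\HH^p$, then
Theorems~\ref{thm:scale}(iii) and~\ref{thm:dual}(ii) give
$N_p(f)\preceq\|f\|_p$. Conversely, let $f=mu^{2/p}\in E^p$. Then $f\in\HH$,
because $u^{2/p}/(1+u)\in\MM$ by Lemma~\ref{lem:calc}(i).
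Theorems~\ref{thm:dual}(i) and~\ref{thm:scale}(iii) give
$\|f\|_p\preceq N_p(f)$.
\end{itemize}
The two identities involving $\MM$ now follow from
Theorems~\ref{thm:complex} and~\ref{thm:real}. Finally, choose
$1<p_0<p<p_1<\infty$ and $\eta$ with $1/p=(1-\eta)/p_0+\eta/p_1$. The spaces
$\HH^{p_0}$ and $\HH^{p_1}$ are complex interpolation spaces, with the same
parameters, for both $(\HH^1,\Han)$ and $(\HH^1,\MM)$. By
\cite[Theorem 4.7.2]{BL},
\[
(\HH^1,\Han)_{\theta,p}=(\HH^{p_0},\HH^{p_1})_{\eta,p}
=(\HH^1,\MM)_{\theta,p}.\qedhere
\]
\end{proof}

\begin{remark}
It follows that the Carleson measures of $\HH^p$ do not depend on $p$. Let
$\mu$ be a measure on $X$ for which the functions in $\HH$ are measurable. If
$\HH$ embeds in $L^2(\mu)$, then $\HH^p$ embeds in $L^p(\mu)$, because
$|mu^{2/p}|^p\le\|m\|_\MM^p|u|^2$. The converse follows from
Theorem~\ref{thm:factor}, which gives $|f|^2\le|u^{2/p}|^p$.
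\end{remark}

\section{The Multiplication $\HH^p\times\HH^q\to\HH^r$, $1/p+1/q=1/r$}
\label{sec:mult}

The scale now has an algebra as an endpoint, so the argument with two
mirror-image estimates from \cite{BH} applies.

\begin{theorem}[H\"older inequality and Riesz factorization]\label{thm:holder}
Let $1<p,q<\infty$ and $1\le r<\infty$ satisfy $1/p+1/q=1/r$.
\begin{enumerate}[(i)]
\item If $f\in\HH^p$ and $g\in\HH^q$, then $fg\in\HH^r$ and
$\|fg\|_r\preceq\|f\|_p\|g\|_q$.
\item Every $h\in\HH^r$ is a product $h=fg$ with
$\|f\|_p\|g\|_q\preceq\|h\|_r$.
\end{enumerate}
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:holder})}
Let $Y^1=\HH^1$ and $Y^s=[\HH^1,\MM]_{1-1/s}$ for $s>1$. By
Theorem~\ref{thm:main}, $Y^s=\HH^s$. A contractive multiplier acts
contractively on $\HH^1$ and on $\MM$, hence on $Y^r$. So multiplication is
contractive as a map
\[
Y^r\times\MM\to Y^r\qquad\text{and}\qquad\MM\times Y^r\to Y^r .
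\]
Let $\eta=r/q$, so that $1-\eta=r/p$. By reiteration, $[Y^r,\MM]_\eta=Y^p$ and
$[\MM,Y^r]_\eta=Y^q$. By Theorem~\ref{thm:bilinear}, multiplication extends
from $\MM\times\MM$ to a contractive map $Y^p\times Y^q\to Y^r$. The extension
is the pointwise product, since convergence in each of these spaces implies
pointwise convergence. This proves (i).

For (ii), write $h=mu^{2/r}$ with $\|m\|_\MM\|u\|^{2/r}\preceq\|h\|_r$, and
take $f=mu^{2/p}$ and $g=u^{2/q}$.
\end{proof}

The next theorem shows that the space $\HH^p$ in (i) cannot be enlarged.

\begin{theorem}[Multipliers between spaces of the scale]\label{thm:mult}
Let $1\le r\le q<\infty$ and $f:X\to\CC$.
\begin{enumerate}[(i)]
\item If $r=q$, then $f\HH^q\subset\HH^r$ if and only if $f\in\MM$.
\item If $r<q$ and $1/p=1/r-1/q$, then $f\HH^q\subset\HH^r$ if and only if
$f\in\HH^p$.
\end{enumerate}
The operator norm is equivalent to $\|f\|_\MM$ in case (i) and to $\|f\|_p$ in
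case (ii).
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:mult})}
Sufficiency was shown in the previous proof. Suppose $f\HH^q\subset\HH^r$. By
the closed graph theorem and homogeneity, we may assume that the operator norm
is at most $1$.

\smallskip\noindent\textbf{Case 1, $r=q$:}
For $q=1$ the claim is Theorem~\ref{thm:ch}. For $q>1$, factor $h\in\HH^1$ as
$h_1h_2$ with $\|h_1\|_q\|h_2\|_{q'}\preceq\|h\|_1$. Then
$\|fh\|_1\preceq\|fh_1\|_q\|h_2\|_{q'}\preceq\|h\|_1$, and
Theorem~\ref{thm:ch} gives $\|f\|_\MM\preceq1$.

\smallskip\noindent\textbf{Case 2, $r<q$:}
Fix $F$ and apply Proposition~\ref{prop:fixed} with $\alpha=1/4$, so that
$f=mu^{2/p}$ on $F$. Since $1/p'=1/q+1/r'$, Theorems~\ref{thm:holder}
and~\ref{thm:main} give
\[
\|fu^{2/p'}\|_1\preceq\|fu^{2/q}\|_r\,\|u^{2/r'}\|_{r'}\preceq\|u\|^{2/p'},
\]
where the factor involving $r'$ is omitted if $r=1$. On $F$ we have
$fu^{2/p'}=mu^2$. Hence $\|mu^2\|_{\HH_F\odot\HH_F}\preceq\|u\|^{2/p'}$.

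Now apply Theorems~\ref{thm:factor} and~\ref{thm:complex} to the complete Pick
space $\HH_F$. They identify $\HH_F$, with absolute constants, with the
complex interpolation space halfway between its weak product and its
multiplier algebra. The admissible function $e^{z^2-1/4}mu^{2-2z}|_F$
therefore yields
\[
\|mu\|_F^2\preceq\|mu^2\|_{\HH_F\odot\HH_F}\|m\|_\MM\preceq\|u\|^{2/p'} .
\]
By \eqref{eq:fixed}, $\|u\|^2\preceq1+\|u\|^{2/p'}$, so $\|u\|\preceq1$
uniformly in $F$. Lemma~\ref{lem:fatou} gives $N_p(f)\preceq1$, and
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix
\section{An Explicit Form of the Norm, $2<p<\infty$}\label{app:norm}

For $p>2$ the infimum in the definition of $N_p$ can be removed. By
Remark~\ref{rem:llogl}, the following statement is false for $p=2$.

\begin{theorem}\label{thm:explicit}
Let $2<p<\infty$ and $f\in\HH$. Then $f\in\HH^p$ if and only if
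$V_f^{p/4}\in\HH$, and
\[
\|f\|_p^p\simeq\|V_f^{p/4}\|^2 .
\]
\end{theorem}
\begin{proof}{\bf (Theorem~\ref{thm:explicit})}
We may assume $f\ne0$, so that $V_f\in\PP$. Both sides are homogeneous of
degree $p$.

Suppose $\|V_f^{p/4}\|\le1$. By Theorem~\ref{thm:factor} there is
$u\in\PP\cap\HH$ with $\|u\|\preceq1$ and $\|V_f^{p/4}u^{-1}\|_\MM\le1$. By
Lemma~\ref{lem:calc}(ii), $\|V_f^{1/2}u^{-2/p}\|_\MM\preceq1$. Together with
Lemma~\ref{lem:sqrt}(ii) this gives $\|fu^{-2/p}\|_\MM\preceq1$. Hence
$\|f\|_p\preceq1$.

Conversely, suppose $\|f\|_p\le1$, and let $s=(p/2)'$, so that
$1/s+1/p=1/p'$. For $h\in\KK$, the definition of $V_f$ gives
\[
\la V_f,h\ra=2\la f,hf\ra-\|f\|^2\,\overline{h(o)} .
\]
By Theorems~\ref{thm:scale}(iii) and~\ref{thm:holder},
$|\la f,hf\ra|\le\|hf\|_{p'}\preceq\|h\|_s$. Also $\|f\|\preceq1$ and
$|h(o)|\le\|h\|_1\preceq\|h\|_s$. Theorem~\ref{thm:dual}(ii) now gives
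$N_{p/2}(V_f)\preceq1$. So there is $u\in\PP\cap\HH$ with $\|u\|\preceq1$ and
$\|V_fu^{-4/p}\|_\MM\le1$. By Lemma~\ref{lem:calc}(ii),
$\|V_f^{p/4}u^{-1}\|_\MM\preceq1$, and therefore $\|V_f^{p/4}\|\preceq1$.
\end{proof}

\begin{remark}
In particular, $\HH^4=\{f\in\HH:V_f\in\HH\}$. For the Dirichlet space, with
$\|\sum a_nz^n\|^2=\sum(n+1)|a_n|^2$, this reads
\[
\Big\|\sum_{n\ge0}a_nz^n\Big\|_4^4\simeq\sum_{n\ge0}\frac1{n+1}
\Big|\sum_{l\ge0}(n+l+1)\,a_{n+l}\overline{a_l}\Big|^2 .
\]
\end{remark}

\end{document}
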